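# Large Poisson–Voronoi cells and Kendall's problem in symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall's problem asks for the shape of a cell of a random tessellation, given that the cell is large. For Poisson–Voronoi tessellations of Euclidean space the answer is a ball. We solve the problem at fixed intensity, with size measured by volume, in every non-flat simply connected symmetric space of nonpositive curvature. In rank one, and in particular in hyperbolic space, large cells approach balls in the Hausdorff metric without any rescaling. In higher rank they are not round. They have a deterministic limit shape, which is described in a Weyl chamber by the function $\theta/\sin\theta$. We also determine the logarithmic asymptotics of the volume distribution, including the constant.

## 1. Introduction

A Voronoi tessellation assigns each point of a metric space to the nearest member of a given discrete set of nuclei. If the nuclei form a Poisson process, one obtains a basic model of stochastic geometry. Outside Euclidean space, this model has been studied in the hyperbolic plane [1], in higher-dimensional hyperbolic spaces [4] and in general symmetric spaces [17]. In higher rank it has led to advances in measured group theory and percolation [5, 6].

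Here we consider the shape of large cells. D. G. Kendall conjectured that the cell containing the origin in an isotropic Poisson line tessellation becomes circular when its area is conditioned to be large (see the foreword of [18]). Kovalenko proved this, and also the analogue for planar Poisson–Voronoi cells [14, 15]. Hug, Reitzner and Schneider [10] showed that large typical Poisson–Voronoi cells are nearly balls in every Euclidean dimension. General size functionals are treated in [11], and planar cells containing a prescribed convex body in [3].

For curved spaces, the problem has been studied on the sphere by Hug and Reichenbacher [9] and in real hyperbolic space by Herold [8]. In these works the size threshold is fixed and the intensity tends to infinity. Without dilations, this is a different question from Kendall's original one, in which the tessellation is fixed and the cell grows. To our knowledge, the original question has remained open for Poisson–Voronoi tessellations in all the spaces considered below, including the hyperbolic plane.

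We need some notation to state the answer; details are given in Section 2. Let $X$ be a non-flat simply connected Riemannian symmetric space of nonpositive curvature, of dimension $n$ and rank $\ell$. A Euclidean factor is allowed. Fix $o\in X$ and write $B(s)$ for the closed ball of radius $s$ about $o$. Let $Z$ be the typical cell, with nucleus $o$, of the Poisson–Voronoi tessellation of fixed intensity $\gamma>0$, and let $V=\operatorname{vol}Z$. Throughout, the numbers $v$ and $r=r(v)$ are related by
$$\operatorname{vol}B(r)=v .$$

Each $x\in X$ has a vector-valued distance $\mathbf a(x)$ from $o$, which lies in a closed Weyl chamber $\mathfrak a^+$. The sum of the positive roots, counted with multiplicities, is $hu$, where $h>0$ and $u\in\mathfrak a^+$ is a unit vector. Let $\theta(a)\in[0,\pi/2]$ be the angle between $a\in\mathfrak a^+\setminus\{0\}$ and $u$. We define
$$D=\Big\{a\in\mathfrak a^+:\ \langle a,\nu\rangle\le\frac{\theta(\nu)}{\sin\theta(\nu)}\ \text{ for all unit vectors }\nu\in\mathfrak a^+\Big\},\qquad \mathcal D_s=\{x\in X:\mathbf a(x)\in sD\},$$
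where $0/\sin 0=1$. Our main result is the following deviation inequality, proved in Section 5.

**Theorem A.** *There are constants $A,C>0$, depending only on $X$ and $\gamma$, such that for all large $v$,*
$$\mathbb P\big(\mathcal D_{r-A\log r}\subset Z\subset\mathcal D_{r+A\log r}\ \big|\ V\ge v\big)\ge 1-\exp\big(-v/(\log v)^{C}\big).$$

In Section 7 we deduce the limit shape. Let $\varphi_X$ be the maximum of $\theta$ on the chamber.

**Theorem B.** *Given $V\ge v$, as $v\to\infty$, the set $r^{-1}\exp_o^{-1}(Z)$ converges in probability to $\exp_o^{-1}(\mathcal D_1)$ in the Hausdorff metric of $T_oX$. The ratio of the circumradius to the inradius of $Z$ converges in probability to*
$$\chi(X)=\Big(\max_{0\le\theta\le\pi/2}\cos(\varphi_X-\theta)\,\frac{\sin\theta}{\theta}\Big)^{-1},$$
*and $\chi(X)=1$ if and only if $\ell=1$.*

Hence the analogue of Kendall's conjecture fails in all these spaces of higher rank. For example, $\chi(\mathbb H^2\times\mathbb R)\approx1.380$ and $\chi(\mathbb H^2\times\mathbb H^2)\approx1.081$. The failure is also visible in the volume distribution, which is the subject of Section 6.

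**Theorem C.** *As $v\to\infty$,*
$$\log\mathbb P(V\ge v)\sim-\gamma\Big(\frac{27}{32}\Big)^{(\ell-1)/2}\operatorname{vol}B(2r).$$

The right side has order $v^2/(\log v)^{(\ell-1)/2}$. Forcing $Z$ to contain $B(r)$ would give the constant $1$ in place of $(27/32)^{(\ell-1)/2}$.

In rank one the conjecture holds in a strong form, which we prove in Section 8.

**Theorem D.** *Let $X$ be a real, complex or quaternionic hyperbolic space, or the Cayley hyperbolic plane. Put $\varepsilon=v^{-1/(200n^2)}$. For all large $v$,*
$$\mathbb P\big(B(r-3\varepsilon/h)\subset Z\subset B(r+3\varepsilon/h)\ \big|\ V\ge v\big)\ge1-\exp(-v^{9/10}).$$

The exponents in Theorem D are not optimized.

Our proof of Theorem C follows the scheme of [9, 10, 11]. An isoperimetric inequality bounds the volume that must be free of nuclei, and a union bound is taken over approximations of low complexity. This scheme cannot give Theorem A by itself. In higher rank, almost all of the relevant volume lies in directions very close to $u$, so cells of quite different shapes have the same probability to leading exponential order. We therefore compare configurations locally, in the manner of a Peierls argument, and use the sets $\mathcal D_s$ as barriers. The key property of $D$ is that exchanging cell volume for empty volume has the same exponential rate at all of its boundary points (Lemma 3.1).

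## 2. Symmetric spaces and the typical cell

We have $X=X_0\times\mathbb R^{n_0}$, where $X_0$ is of noncompact type and $n_0\ge0$. Let $K$ be the stabilizer of $o$ in the identity component of the isometry group of $X_0$. Let $\mathfrak a\subset T_oX$ be tangent to a maximal flat. We regard the positive roots $\alpha$, with multiplicities $m_\alpha$, as vectors in $\mathfrak a$. Then
$$\mathfrak a^+=\{a:\langle\alpha,a\rangle\ge0\text{ for all }\alpha\},\qquad hu=\sum_\alpha m_\alpha\alpha ,$$
and $\langle\alpha,u\rangle>0$ for all $\alpha$.

Write $[k,a]=k\exp_o(a)$, let $d$ be the distance, and put $|x|=d(o,x)$. Every $x$ has the form $[k,a]$ with a unique $a=\mathbf a(x)\in\mathfrak a^+$. If $a$ is in the interior of $\mathfrak a^+$, then $k$ is unique modulo the centralizer of $\mathfrak a$. We use coordinates $a=tu+\xi$ with $\xi\perp u$, so $t\ge0$ on $\mathfrak a^+$. Functions on $\mathfrak a^+$ are regarded as functions on $X$ via $\mathbf a$.

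We use the following standard facts.

**(F1)** $d([k,a],[k,b])=|a-b|$ and $|\mathbf a(x)-\mathbf a(y)|\le d(x,y)$. See [13, Lemma 2.3].

**(F2)** For a constant $c_X>0$ and Borel sets $U\subset X$,
$$\operatorname{vol}U=c_X\int_K\int_{\mathfrak a^+}\mathbf 1_U([k,a])\,e^{h\langle a,u\rangle}\omega(a)\,da\,dk,\qquad \omega(a)=\prod_\alpha\big(1-e^{-2\langle\alpha,a\rangle}\big)^{m_\alpha}\le 1 .$$
See [7, Chap. I, Theorem 5.8].

**(F3)** The function $x\mapsto\langle\mathbf a(x),u\rangle$ is convex along geodesics, being a maximum of Busemann functions. See [12, Sec. 5.1].

**(F4)** Along unit speed geodesics, $d(\cdot,y)^2$ has second derivative at least $2$. See [2, Chap. II]. In particular, if $m$ is the midpoint of $[o,y]$ and $d(x,y)<|x|$, then $|m|<|x|$ and $d(x,m)^2\le|x|^2-|m|^2$.

Constants $c,C>0$ depend only on $X$ and $\gamma$ and may change from line to line. We always assume that $v$ is large.

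For $\kappa>0$ put
$$W(s,\kappa)=\frac{c_X}{h}\,e^{hs}\Big(\frac{\pi}{h\kappa}\Big)^{(\ell-1)/2}.$$

**Lemma 2.1.** *We have $\operatorname{vol}\{t+\kappa|\xi|^2\le s\}\le W(s,\kappa)$. Suppose that $p$ is continuous and positively homogeneous of degree one on $\mathfrak a^+$, and that $p(tu+\xi)=t+(\kappa+o(1))|\xi|^2/t$ as $|\xi|/t\to0$. Then $\operatorname{vol}\{p\le s\}\ge(1-o(1))W(s,\kappa/s)$ as $s\to\infty$.*

*Proof.* For the first assertion, use $\omega\le1$ in (F2) and integrate over all of $\mathfrak a$. For the second, substitute $t=s+\tau$ and $\xi=\sqrt s\,\zeta$. For fixed $\tau,\zeta$ we have $\omega\to1$ and $p-s\to\tau+\kappa|\zeta|^2$. Now apply Fatou's lemma. ∎

Since $|a|\le s$ implies $t+|\xi|^2/(2s)\le s$, the lemma gives
$$\operatorname{vol}B(s)\sim W\big(s,\tfrac1{2s}\big),\qquad v\asymp r^{(\ell-1)/2}e^{hr},\qquad \operatorname{vol}B(2r)\asymp v^2r^{-(\ell-1)/2}.\tag{2.1}$$

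Let $\eta$ be a Poisson process on $X$ with intensity measure $\gamma\operatorname{vol}$. By the Mecke formula [16], the typical cell is
$$Z=Z(\eta)=\{x\in X:\ d(x,y)\ge|x|\text{ for all }y\in\eta\}.$$
It is closed and star-shaped about $o$. Put $R=\sup_{x\in Z}|x|$ and $\varrho=\frac12\min_{y\in\eta}|y|$, so that $B(\varrho)\subset Z\subset B(R)$. We write $G(v)=\mathbb P(V\ge v)$ and $\mathbb P_v=\mathbb P(\,\cdot\mid V\ge v)$.

**Lemma 2.2.** $\mathbb P_v(R>3r)\le e^{-v^2}$.

*Proof.* We have $G(v)\ge\exp(-\gamma\operatorname{vol}B(2r))\ge e^{-Cv^2}$. Fix a maximal $1$-separated subset of $\partial B(3r)$; it has at most $e^{Cr}$ points. If $R>3r$, then $Z$ meets $\partial B(3r)$. Hence the open ball of radius $3r-1$ about one of these points contains no nucleus. Such a ball has volume at least $v^{5/2}$, and the assertion follows. ∎

## 3. Geometric inequalities

### 3.1. The extremal body

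Put $\sigma(\theta)=\sin\theta/\theta$. On $\mathfrak a^+$ define
$$g(a)=\max_{\nu\in\mathfrak a^+,\,|\nu|=1}\langle a,\nu\rangle\,\sigma(\theta(\nu)),\qquad H(b)=\max_{a\in D}\langle a,b\rangle,\qquad f(b)=\frac{|b|^2}{2H(b)},$$
with $f(0)=0$. Then $D=\{g\le1\}$ in $\mathfrak a^+$, and $\mathcal D_s=\{g\le s\}$ in $X$. The functions $f$ and $g$ are positively homogeneous of degree one. The function $g$ is $1$-Lipschitz, and $f$ is Lipschitz with some constant $L_f$. Moreover,
$$\tfrac2\pi|a|\le g(a)\le|a|,\qquad \tfrac1\pi|b|\le\tfrac12|b|\,\sigma(\theta(b))\le f(b)\le\tfrac12|b|.\tag{3.1}$$

**Lemma 3.1.** *Let $a,b$ denote nonzero vectors in $\mathfrak a^+$.*

(a) *If $|a-b|<|a|$, then $f(b)<g(a)$. Consequently, $d(x,y)<|x|$ implies $f(y)<g(x)$.*

(b) *For every $a$ there is $w\in\mathfrak a^+$ with $|w|=|a|$ and $f(a+w)=g(a)=\langle w,u\rangle$.*

(c) *For every $b$ there is $a$ with $|a-b|=|a|$ and $\langle b-a,u\rangle\le g(a)=f(b)$.*

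(d) *We have $g(a)\ge\frac12(|a|+\langle a,u\rangle)$, and $g(tu+\xi)=t+(\frac38+o(1))|\xi|^2/t$ as $|\xi|/t\to0$.*

*Proof.* (a) We have $|b|^2<2\langle a,b\rangle\le2g(a)H(b)$. The consequence follows from (F1).

(b) Let $\varphi=\theta(a)$. If $\varphi=0$, take $w=a$; the maximum defining $g(a)$ is then attained only at $u$.

Suppose that $\varphi>0$. A unit vector $\nu$ with $\theta(\nu)=\theta$ satisfies $\langle a,\nu\rangle\le|a|\cos(\varphi-\theta)$. Equality holds exactly when $\nu$ lies in the plane of $u$ and $a$, on the side of $a$. The function $\cos(\varphi-\theta)\sigma(\theta)$ has a unique maximum on $[0,\pi/2]$. It is attained at the solution $\theta\in(0,\varphi)$ of
$$\tan\psi=\frac1\theta-\cot\theta,\qquad\psi=\varphi-\theta .\tag{3.2}$$
The corresponding $\nu$ lies between $u$ and $a$, hence in $\mathfrak a^+$. It is therefore the unique maximizer in the definition of $g(a)$, and
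$$g(a)=|a|\cos\psi\;\sigma(\theta)=|a|\max_{\theta'}\cos(\varphi-\theta')\sigma(\theta').\tag{3.3}$$
Since $1/\theta-\cot\theta<\tan\theta$, we have $\psi<\theta$.

Let $w=2\langle a,\nu\rangle\nu-a$. This vector has length $|a|$ and lies between $u$ and $a$, at angle $\theta-\psi$ from $u$. Thus $w\in\mathfrak a^+$, and (3.2) gives
$$\langle w,u\rangle=|a|\cos\psi\,(\cos\theta+\sin\theta\tan\psi)=|a|\cos\psi\;\sigma(\theta)=g(a).$$
Finally, $1/\sigma(\theta)\ge H(\nu)\ge\langle a,\nu\rangle/g(a)=1/\sigma(\theta)$. Hence $f(a+w)=\langle a,\nu\rangle/H(\nu)=g(a)$.

(c) By homogeneity, let $|b|=1$. Choose $a_*\in D$ with $\langle a_*,b\rangle=H(b)$, and put $a=f(b)a_*$. Then $g(a_*)=1$ and $2\langle a,b\rangle=1$. Therefore $g(a)=f(b)$ and $|a-b|=|a|$.

Let $\nu,\varphi,\theta,\psi,w$ be associated with $a$ as in (b), with $\theta=\psi=0$ if $\varphi=0$. Let $\psi'$ be the angle between $a$ and $b$. For $s>0$, let $\nu_s$ be the maximizer for $a_*+sb\in\mathfrak a^+$. Then
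$$H(b)+s\le H(b)\,g(a_*+sb)\le H(b)\big(1+s\,\sigma(\theta(\nu_s))\big).$$
By uniqueness, $\nu_s\to\nu$ as $s\to0$. It follows that
$$1\le H(b)\sigma(\theta)=|a_*|\cos\psi'\,\sigma(\theta).$$
On the other hand, (3.3) gives $1=|a_*|\cos\psi\,\sigma(\theta)$. Thus $\psi'\le\psi$.

The vector $b-a$ is the reflection of $a$ in the line $\mathbb Rb$, so it makes the angle $2\psi'$ with $a$. Its angle with $u$ is therefore at least $\varphi-2\psi=\theta-\psi$. Hence $\langle b-a,u\rangle\le\langle w,u\rangle=g(a)$.

(d) For the inequality, take $\theta'=\varphi/2$ in (3.3) and use $\sigma\ge\cos$. For small $\varphi$, the maximum in (3.3) equals
$$1-\min_{\theta'}\big(\tfrac12(\varphi-\theta')^2+\tfrac16\theta'^2\big)+O(\varphi^4)=1-\tfrac18\varphi^2+O(\varphi^4).$$
Since $|a|=t/\cos\varphi$, the expansion follows. ∎

### 3.2. Shifts and localization

For a Borel set $U\subset X$ and $w\in\mathfrak a$ with $\mathbf a(U)+w\subset\mathfrak a^+$, let
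$$U\oplus w=\{[k,a+w]:\ [k,a]\in U,\ a\in\operatorname{int}\mathfrak a^+\}.$$
From (F2) we obtain
$$\operatorname{vol}(U\oplus w)\ge e^{h\langle w,u\rangle}\operatorname{vol}U\qquad\text{if }w\in\mathfrak a^+,\tag{3.4}$$
and, for $0<\delta\le1$,
$$\operatorname{vol}(U\oplus w)\ge c\,\delta^n e^{h\langle w,u\rangle}\operatorname{vol}U\qquad\text{if }\mathbf a(U)+w\subset\delta u+\mathfrak a^+.\tag{3.5}$$

Put $\Phi(a)=|a|+\langle a,u\rangle$. The next lemma shows that certain nuclei cut only a small piece from a sublevel set of $\Phi$.

**Lemma 3.2.** *Let $0<\delta\le1\le L$, $a_1\in\mathfrak a^+$ and $0\le\lambda\le|a_1|\le\lambda+\delta$. Put $p=[k,a_1]$ and $y=[k,a_1+\lambda u]$. If $d(x,y)<|x|\le L$ and $\Phi(x)\le\Phi(p)+\delta$, then $d(x,p)\le C\sqrt{L\delta}$.*

*Proof.* Write $a=\mathbf a(x)=tu+\xi$, $a_1=t_1u+\xi_1$ and $b=a_1+\lambda u$. Since $\langle b,u\rangle\ge\Phi(a_1)-\delta$, we have
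$$|a|-2\delta\le\langle b-a,u\rangle\le|b-a|\le d(x,y)<|a| .$$
Consequently, both $|\xi-\xi_1|^2$ and $d(x,y)^2-|b-a|^2$ are at most $4L\delta$. The same chain gives $\Phi(a)>\langle b,u\rangle$, and so $|\Phi(a)-\Phi(a_1)|\le\delta$. On $\{t\ge0\}$, the function $\Phi$ is $1$-Lipschitz in $\xi$ and has slope at least $1$ in $t$. Hence $|a-a_1|\le C\sqrt{L\delta}$.

Consider $\Psi(z)=d(z,y)^2+2\lambda\langle\mathbf a(z),u\rangle$. Expanding the squares and using (F1), we get
$$\Psi(z)-\Psi(p)=d(z,y)^2-|\mathbf a(z)-b|^2+|\mathbf a(z)-a_1|^2\ge0 .$$
So $p$ minimizes $\Psi$. By (F3) and (F4), $d(x,p)^2\le\Psi(x)-\Psi(p)\le CL\delta$. ∎

### 3.3. An inequality of isoperimetric type

For fixed $A'>0$, let
$$\mathcal W=\{x\in X:\ |t-r|\le A'\log r,\ |\xi|^2\le A'r\log r\},$$
and define a map on $\mathcal W$ by
$$T[k,tu+\xi]=\Big[k,\ \Big(2t+\frac{3|\xi|^2}{8r}-r^{-1/2}\Big)u+\frac32\xi\Big].$$

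**Proposition 3.3.** *For large $v$, we have $d(p,Tp)\le|p|-\frac12r^{-1/2}$ for all $p\in\mathcal W$. Uniformly over Borel sets $U\subset\mathcal W$,*
$$\operatorname{vol}TU\ge(1-o(1))\Big(\frac{27}{32}\Big)^{(\ell-1)/2}\Big(\frac{\operatorname{vol}U}{v}\Big)^2\operatorname{vol}B(2r).$$

*Proof.* Up to errors of order $(\log r)^2/r$, we have
$$|p|=t+\frac{|\xi|^2}{2r},\qquad d(p,Tp)=t+\frac{3|\xi|^2}{8r}+\frac{|\xi|^2}{8r}-r^{-1/2}.$$
This gives the first assertion.

The map $T$ is injective, and $\omega\to1$ uniformly on $\mathcal W$ and on $T\mathcal W$. Put $q=t+3|\xi|^2/(8r)$. By (F2),
$$\operatorname{vol}TU=(1+o(1))\,2\,(3/2)^{\ell-1}\int_Ue^{hq}.$$
Let $\mu=W(0,\frac3{8r})$. Lemma 2.1 gives $\operatorname{vol}\{e^{hq}\le z\}\le\mu z$, and therefore
$$\int_Ue^{hq}\ge\int_0^\infty(\operatorname{vol}U-\mu z)_+\,dz=\frac{(\operatorname{vol}U)^2}{2\mu}.$$
By (2.1), $v^2/\mu\sim(3/8)^{(\ell-1)/2}\operatorname{vol}B(2r)$. Since $\frac94\cdot\frac38=\frac{27}{32}$, the proof is complete. ∎

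## 4. Approximation and exchange results

For $1/v\le\delta\le1$, fix a partition of $X$ into Borel sets of diameter at most $\delta$ and volume between $c\delta^n$ and $C\delta^n$. The Voronoi cells of a maximal $\delta/2$-separated set will do. We call these sets *tiles* of mesh $\delta$. A *block* is a nonempty union of tiles contained in $B(7r)$. By (2.1), there are at most $e^{CrN}$ blocks consisting of $N$ tiles.

**Lemma 4.1.** (a) *If $U_0\subset\dots\subset U_M$ are blocks, then $\operatorname{vol}U_{j+1}\le e^{Cr/M}\operatorname{vol}U_j$ for some $j<M$.*

(b) *If $\delta=1/r$, then every block $U$ contains a Borel set $U'$ with $\operatorname{vol}U'\ge c\,r^{-2\ell}\operatorname{vol}U$ and $\operatorname{diam}\mathbf a(U')\le\delta$.*

*Proof.* For (a), note that $\operatorname{vol}U_M/\operatorname{vol}U_0\le e^{Cr}$. For (b), cover $\mathbf a(B(7r))$ by $Cr^{2\ell}$ cubes of diameter $\delta$. ∎

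For $Y\subset X$, let
$$S(Y)=\{x\in X:\ d(x,y)<|x|\text{ for some }y\in Y\}.$$
This is the open set of points that nuclei in $Y$ can remove from the cell.

**Lemma 4.2.** *For every bounded Borel set $Y$ and every $\Delta\ge0$,*
$$\mathbb P\big(V\ge v,\ \eta\cap Y=\emptyset,\ \operatorname{vol}(Z\cap S(Y))\le\Delta\big)\le e^{-\gamma\operatorname{vol}Y}G(v-\Delta),\tag{4.1}$$
$$\mathbb P\big(V\ge v,\ \operatorname{vol}(Z(\eta\setminus Y)\setminus Z)\ge\Delta\big)\le e^{\gamma\operatorname{vol}Y}G(v+\Delta).\tag{4.2}$$

*Proof.* The event $F=\{\eta\cap Y=\emptyset\}$ has probability $e^{-\gamma\operatorname{vol}Y}$ and is independent of $\eta\setminus Y$.

Let $E=\{\operatorname{vol}(Z(\eta\setminus Y)\setminus S(Y))\ge v-\Delta\}$. The event in (4.1) is contained in $E\cap F$. Since $Z\supset Z(\eta\setminus Y)\setminus S(Y)$, we have $\mathbb P(E)\le G(v-\Delta)$.

The event in (4.2) is contained in $E'=\{\operatorname{vol}Z(\eta\setminus Y)\ge v+\Delta\}$, and $\mathbb P(E')\,\mathbb P(F)=\mathbb P(E'\cap F)\le G(v+\Delta)$. ∎

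## 5. Probabilistic inequalities

We first determine the local decay rate of $G$ up to powers of $r$.

**Proposition 5.1.** *For large $v$,*
$$G(v-\Delta)\le e^{Cv(1+\Delta)}G(v)\qquad\text{for }\Delta\ge0,\tag{5.1}$$
$$G(v+\Delta)\le\exp(-v\,r^{-C}\Delta)\,G(v)\qquad\text{for }\Delta\ge r^{-n-1}.\tag{5.2}$$

*Proof.* For (5.1), use tiles of mesh $1$, and suppose that $v\le V<v+1$. We have $\operatorname{vol}B(r+1)\sim e^hv$, and at most $Cv$ tiles meet $B(r+1)$. Hence one of them, say $Q$, satisfies $\operatorname{vol}(Q\setminus Z)\ge c_0$, where $c_0\in(0,1]$ is a constant. The $(r+2)$-neighbourhood $Y$ of $Q$ has volume at most $Cv$, and $Q\subset Z(\eta\setminus Y)$. By (4.2),
$$G(v)\le G(v+1)+Cv\,e^{Cv}G(v+c_0)\le e^{Cv}G(v+c_0).$$
As $G$ is positive and decreasing, it follows that $G(v')\le e^{Cv}G(v'+c_0)$ for all $v'\le v$. Iteration gives (5.1).

For (5.2), use mesh $\delta=r^{-5}$. Suppose that $V\ge v$ and $R\le3r$, and let $x_0$ maximize $\Phi$ on $Z$. Every $x\in Z$ satisfies
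$$2\langle\mathbf a(x),u\rangle\le\Phi(x)\le\Phi(x_0)\le2|x_0| ,$$
so (F2) gives $v\le Cr^\ell e^{h|x_0|}$.

Let $Q$ be the tile containing $x_0$, and put
$$\lambda=\inf_{p\in Q}|p|-2\delta,\qquad Y=Q\oplus\lambda u .$$
The set $Y$ depends only on $Q$, and $\operatorname{vol}Y\ge vr^{-C}$ by (3.4). Each $y\in Y$ satisfies $d(x_0,y)\le\delta+\lambda<|x_0|$, so $\eta\cap Y=\emptyset$. Lemma 3.2, applied with $3\delta$ and $L=3r$, shows that $Z\cap S(Y)$ lies within distance $Cr^{-2}$ of $x_0$. Its volume is therefore at most $r^{-n-1}$.

There are at most $e^{Cr}$ choices of $Q$. Lemma 2.2 and (4.1) now yield
$$G(v)\le\exp(-vr^{-C})\,G(v-r^{-n-1}).$$
Since $r\asymp\log v$, the same inequality at $v'\ge v$ implies $G(v')\le\exp(-cvr^{-C})\,G(v'-r^{-n-1})$. Iterating $\lfloor\Delta r^{n+1}\rfloor$ times proves (5.2). ∎

In the next two proofs the mesh is $\delta=1/r$, and the constants $c,C$ do not depend on $A$.

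**Proposition 5.2.** *If $A$ is sufficiently large, then $\mathbb P_v(Z\not\subset\mathcal D_{r+A\log r})\le e^{-v}$ for large $v$.*

*Proof.* Put $s=r+A\log r$, $L=1+5L_f$ and $s_j=s-jL\delta$ for $0\le j\le M=\lfloor r/L\rfloor$.

We first attach a set $Y$ to every block $U$ on which $g\ge s-2$. Choose $U'$ as in Lemma 4.1(b), a vector $a_0\in\mathbf a(U')$, and $w$ for $a_0$ as in Lemma 3.1(b). Put
$$w'=w-4\delta\,w/|w|,\qquad Y=U'\oplus w' .$$
We have $\langle w',u\rangle\ge g(a_0)-4\delta\ge s-3$. If $U$ has $N$ tiles, then (3.4) and (2.1) give
$$\operatorname{vol}Y\ge v\,r^{hA-C}N.\tag{5.3}$$

Now suppose that $V\ge v$, $R\le3r$ and $Z\not\subset\mathcal D_s$. Let $U_j$ be the union of the tiles meeting $Z\cap\{g\ge s_j\}$. By Lemma 4.1(a), there is $j<M$ with $\operatorname{vol}U_{j+1}\le C\operatorname{vol}U_j$. Take $U=U_j$, and let $y=[k,a+w']\in Y$, where $[k,a]\in U'$.

Some $x\in Z$ lies within distance $\delta$ of $[k,a]$. Then
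$$d(x,y)\le|a_0|-3\delta<|a_0|-2\delta\le|x| ,$$
so $y\notin\eta$. Moreover,
$$f(y)\ge f(a_0+w)-5L_f\delta=g(a_0)-5L_f\delta\ge s_{j+1}.$$
By Lemma 3.1(a), $Z\cap S(Y)\subset U_{j+1}$, and this block has volume at most $CN$.

We sum (4.1) over all $U$, using (5.3) and (5.1). The conditional probability of the event considered is at most
$$\sum_{N\ge1}\exp\big(CrN-\gamma v\,r^{hA-C}N+CvN\big).$$
For sufficiently large $A$, this is at most $e^{-2v}$. Lemma 2.2 completes the proof. ∎

**Proposition 5.3.** *If $A$ is sufficiently large, then for large $v$,*
$$\mathbb P_v\big(f(y)\le r-A\log r\text{ for some }y\in\eta\big)\le\exp(-vr^{-C}).$$

*Proof.* Put
$$s=r-A\log r,\qquad \kappa_0=1+\max_\alpha\frac{|\alpha|}{\langle\alpha,u\rangle},\qquad L=\kappa_0+7+L_f ,$$
and let $s_j=s+jL\delta$ for $0\le j\le M=\lfloor r/L\rfloor$.

Suppose that some nucleus has $f\le s$. Let $U_j$ be the union of the tiles containing a nucleus with $f\le s_j$. By (3.1), these sets are blocks. Choose $j<M$ with $\operatorname{vol}U_{j+1}\le C\operatorname{vol}U_j$. Let $Y=U_{j+1}$, and let $N$ be its number of tiles. By Lemma 3.1(a), the cell $Z'=Z(\eta\setminus Y)$ contains $\mathcal D_{s_{j+1}}$. We claim that
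$$\operatorname{vol}(Z'\setminus Z)\ge\Delta_N:=c\,r^{-n}+r^{-C}e^{-hs}N.\tag{5.4}$$
Choose $U'\subset U_j$ as in Lemma 4.1(b), and choose $b_0\in\mathbf a(U')$. Then $f(b_0)\le s_j+L_f\delta$.

*Case 1: $|b_0|\le1$.* Then $U'\subset B(2)$, so $N\le r^C$, and there is a nucleus $y$ with $0<|y|\le3$. The geodesic symmetry at the midpoint $m$ of $[o,y]$ interchanges $o$ and $y$. Their bisector has volume zero, by analyticity. Hence half of the unit ball about $m$ lies outside $Z$. This ball is contained in $B(3)\subset Z'$, and (5.4) follows.

*Case 2: $|b_0|>1$.* Choose $a_0$ for $b_0$ by Lemma 3.1(c), and put
$$a_1=a_0+\kappa_0\delta u+5\delta\,b_0/|b_0|,\qquad E=U'\oplus(a_1-b_0).$$
By the choice of $\kappa_0$, we have $\mathbf a(U')+a_1-b_0\subset\delta u+\mathfrak a^+$. Also $\langle a_1-b_0,u\rangle\ge-f(b_0)\ge-s-2$. Thus (3.5) gives
$$\operatorname{vol}E\ge r^{-C}e^{-hs}N .$$

By (3.1), $|a_0|\le\frac\pi4|b_0|$, and so $|a_1|\le|b_0|$. Since $|a_0-b_0|=|a_0|$,
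$$|a_1|^2-|a_1-b_0|^2=2\langle a_1-a_0,b_0\rangle\ge10\,\delta|b_0| .$$
Therefore $|a_1-b_0|\le|a_1|-5\delta$.

Let $x$ be within distance $\delta$ of a point $[k,b+a_1-b_0]\in E$, where $[k,b]\in U'$. Some nucleus $y$ is within distance $\delta$ of $[k,b]$. Then
$$d(x,y)\le|a_1|-3\delta<|a_1|-2\delta\le|x| ,$$
so $x\notin Z$. On the other hand, $g(x)\le g(a_0)+(\kappa_0+7)\delta\le s_{j+1}$, so $x\in Z'$. Thus $Z'\setminus Z$ contains $E$, and it also contains a ball of radius $\delta$. This proves (5.4).

We now sum (4.2) over all blocks $Y$ and apply (5.2). Since $ve^{-hs}\ge c\,r^{hA}$, the probability in question is at most
$$\sum_{N\ge1}\exp\big(CrN-vr^{-C}\Delta_N\big)\le\exp(-vr^{-C'})\sum_{N\ge1}\exp\big(CrN-r^{hA-C'}N\big),$$
where $C'$ does not depend on $A$. For sufficiently large $A$, the last sum is at most $1$. ∎

*Proof of Theorem A.* If no nucleus satisfies $f\le s$, then $\mathcal D_s\subset Z$ by Lemma 3.1(a). Combine Propositions 5.2 and 5.3, and recall that $r\asymp\log v$. ∎

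## 6. Asymptotic distribution of the volume

*Proof of Theorem C.* Put $\tau=(27/32)^{(\ell-1)/2}$.

*Upper bound.* Suppose that $V\ge v$ and $Z\subset\mathcal D_{r+A\log r}$. By Proposition 5.2, this event has probability at least $G(v)/2$. By (F2), the part of $Z$ where $t<r-h^{-1}(\ell+1)\log r$ has volume $o(v)$.

On the remaining part, Lemma 3.1(d) gives $|t-r|\le C\log r$ and $|x|-t\le C\log r$. Hence $|\xi|^2\le Cr\log r$ there. Let $U$ be the union of the tiles of mesh $1/r$ that meet this part. Then $U\subset\mathcal W$ for a suitable constant $A'$, and $\operatorname{vol}U\ge(1-o(1))v$.

Every $p\in U$ is within distance $1/r$ of some $x\in Z$. Proposition 3.3 gives $d(x,Tp)<|x|$, so $TU$ contains no nucleus. Since $\mathcal W$ contains at most $vr^C$ tiles, the same proposition yields
$$\tfrac12G(v)\le2^{vr^C}\exp\big(-(1-o(1))\,\gamma\tau\operatorname{vol}B(2r)\big).$$
By (2.1), $vr^C=o(\operatorname{vol}B(2r))$.

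*Lower bound.* Fix $\varepsilon>0$ and put
$$s=r+\frac{\ell-1}{2h}\log\frac34+\varepsilon .$$
By Lemma 2.1, Lemma 3.1(d) and (2.1),
$$\operatorname{vol}\mathcal D_s\ge(1-o(1))\,W\big(s,\tfrac3{8s}\big)\sim e^{h\varepsilon}v .$$
Hence $G(v)\ge\exp(-\gamma\operatorname{vol}\{f\le s\})$ for large $v$, by Lemma 3.1(a).

Let $b=tu+\xi$ satisfy $f(b)\le s$, and write $\theta=\theta(b)$. By (3.1), $|\xi|\le2s\theta$ and
$$t\le2s\,\theta\cot\theta\le2s\Big(1-\frac{\theta^2}{3}\Big)\le2s-\frac{|\xi|^2}{6s}.$$
Lemma 2.1 now gives
$$\operatorname{vol}\{f\le s\}\le W\big(2s,\tfrac1{6s}\big)\sim e^{2h\varepsilon}\Big(\frac9{16}\cdot\frac32\Big)^{(\ell-1)/2}\operatorname{vol}B(2r)=e^{2h\varepsilon}\,\tau\operatorname{vol}B(2r).$$
Let $\varepsilon\to0$. ∎

## 7. Limit shapes

*Proof of Theorem B.* We have $\exp_o^{-1}(\mathcal D_s)=s\exp_o^{-1}(\mathcal D_1)$, and this set is bounded and star-shaped. So the first assertion follows from Theorem A.

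Assume now that the inclusions of Theorem A hold. The cell contains $B(r-A\log r)$. Its volume is at most $vr^C$, because $t\le g$. Hence its inradius, taken over all centres, is $r+O(\log r)$.

By (3.3), the quotient $g(a)/|a|$ is a strictly decreasing function of $\theta(a)$. Therefore $\max_{a\in D}|a|=\chi(X)$, and the circumradius is at most $\chi(X)r+O(\log r)$.

The geodesic symmetry at $o$ acts on vector-valued distances by the opposition involution. This is an isometry of $\mathfrak a^+$ fixing $u$, so the symmetry preserves each $\mathcal D_s$. Thus $Z$ has diameter at least $2\chi(X)r-O(\log r)$. Its circumradius, taken over all centres, is consequently $\chi(X)r+O(\log r)$.

Finally, $\chi(X)=1$ if and only if $\varphi_X=0$, that is, if and only if $\ell=1$. ∎

## 8. Spaces of rank one

Let $\ell=1$ and identify $\mathfrak a^+$ with $[0,\infty)$. The smallest positive root is at least $h/(2n)$. Hence $\omega(s)=1-O(v^{-1/(2n)})$ for $s\ge r/2$. Put $\Lambda_t=2\gamma e^{ht}$.

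We need a sharper form of the exchange argument.

**Lemma 8.1.** *Fix $0<\beta\le1/(20n)$ and put $\varepsilon=v^{-\beta}$. For large $v$ and $|t-r|\le1$, there are $\Delta_-,\Delta_+\in[\varepsilon^{9n},\varepsilon]$ such that*
$$\mathbb P(V\ge v,\ t\le R\le3r)\le e^{-(1-\varepsilon)\Lambda_t\Delta_-}\,G(v-\Delta_-),\tag{8.1}$$
$$\mathbb P(V\ge v,\ r/2\le\varrho\le t)\le e^{(1+\varepsilon)\Lambda_t\Delta_+}\,G(v+\Delta_+).\tag{8.2}$$

*Proof.* Use mesh $\delta=\varepsilon^8$, and put $M=\lceil\varepsilon^{-2}\rceil$ and $\zeta=5\sqrt{rM\delta}$. In this section, let
$$T[k,s]=[k,2s-3\delta].$$
This is a bijection from $\{|x|>3\delta/2\}$ onto $X\setminus\{o\}$. For $|p|\ge3\delta$ we have $d(p,Tp)=|p|-3\delta$. The midpoint of $[o,Tp]$ lies on $[o,p]$, at distance $3\delta/2$ from $p$. By (F2), the Jacobian of $\gamma\operatorname{vol}\circ\, T$ with respect to $\operatorname{vol}$ is $(1+o(\varepsilon))\Lambda_{|p|}$ for $|p|\ge r/2$.

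All blocks below lie in a ball of radius $M\zeta+\delta=O(\sqrt r\,\varepsilon)$. They therefore have volume between $c\varepsilon^{8n}$ and $o(\varepsilon)$. Since $(17n+1)\beta<1$, the number of such blocks is at most
$$\exp(Cr\varepsilon^{-8n})=\exp\big(o(\varepsilon^{9n+1}\Lambda_t)\big).\tag{8.3}$$
Also, the ratio $e^{Cr/M}$ in Lemma 4.1(a) is $1+o(\varepsilon)$.

*Proof of (8.1).* Choose $x_0\in Z$ with $|x_0|=R$. For $0\le j\le M$, let $U_j$ be the union of the tiles meeting
$$E_j=\{x\in Z:\ |x|\ge R-3j\delta,\ d(x,x_0)\le j\zeta\}.$$
Choose $j$ by Lemma 4.1(a), and put $Y=TU_j$ and $\Delta=(1+\varepsilon/4)\operatorname{vol}U_j$.

Every $p\in U_j$ is within distance $\delta$ of some $x'\in Z$, and
$$d(x',Tp)\le|p|-2\delta<|x'| .$$
Thus $\eta\cap Y=\emptyset$.

Suppose that $x\in Z$ and $d(x,Tp)<|x|$ for some $p\in U_j$. Let $m$ be the midpoint of $[o,Tp]$. By (F4),
$$|x|>|m|\ge R-3(j+1)\delta,\qquad d(x,m)^2\le R^2-|m|^2\le18rM\delta .$$
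Hence $d(x,x_0)\le\sqrt{18rM\delta}+\frac52\delta+j\zeta\le(j+1)\zeta$. This shows that $Z\cap S(Y)\subset E_{j+1}$, so its volume is at most $\Delta$.

Moreover, $\gamma\operatorname{vol}Y\ge(1-\varepsilon/2)\Lambda_t\Delta$. We sum (4.1) over the possible blocks $U_j$, and let $\Delta_-$ be the value of $\Delta$ for which the resulting bound is largest. By (8.3), this gives (8.1).

*Proof of (8.2).* Let $x_0\in T^{-1}\eta$ correspond to the nearest nucleus, so that $|x_0|=\varrho+3\delta/2$. Let $U_j$ be the union of the tiles meeting
$$E_j=\{x\in T^{-1}\eta:\ |x|\le|x_0|+3j\delta,\ d(x,x_0)\le j\zeta\}.$$
Choose $j$ by Lemma 4.1(a), and put $Y=TU_{j+1}$ and $\Delta=(1-\varepsilon/4)\operatorname{vol}U_{j+1}$. Then $\Delta\le\operatorname{vol}U_j$.

Every $p\in U_j$ is within distance $\delta$ of some $x'\in T^{-1}\eta$, and
$$d(p,Tx')\le|x'|-2\delta<|p| .$$
Thus $U_j\cap Z=\emptyset$.

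Suppose that $p\in U_j$ and that a nucleus $Tx$ satisfies $d(p,Tx)<|p|$. Let $m$ be the midpoint of $[o,Tx]$. Then
$$\varrho\le|m|<|p|\le|x_0|+(3j+1)\delta .$$
It follows that $|x|\le|x_0|+3(j+1)\delta$, and (F4) gives $d(p,m)^2\le18rM\delta$. As before, $d(x,x_0)\le(j+1)\zeta$. So $x\in E_{j+1}$ and $Tx\in Y$.

We have shown that $U_j\subset Z(\eta\setminus Y)\setminus Z$. Moreover, $\gamma\operatorname{vol}Y\le(1+\varepsilon/2)\Lambda_t\Delta$. Summing (4.2) over the possible blocks $U_{j+1}$ and using (8.3) gives (8.2). ∎

*Proof of Theorem D.* Put $\varepsilon_0=v^{-1/(20n)}$ and $\Lambda=\Lambda_r\asymp v$. Let $|v'-v|\le2$, and write $r'=r(v')=r+O(1/v)$.

By Lemma 2.2 and Theorem A, the event $\{\varrho\ge r'/2,\ R\le3r'\}$ has $\mathbb P_{v'}$-probability at least $1/2$. If $V\ge v'$, then $R\ge r'$. If $V<v'+1$, then $\varrho\le r(v'+1)$.

Apply Lemma 8.1 at $v'$ with $\beta=1/(20n)$, taking $t=r'$ in (8.1) and $t=r(v'+1)$ in (8.2). Constant factors can be absorbed, because $\varepsilon_0^{9n+1}\Lambda\to\infty$. We obtain $\Delta_\pm\in[\varepsilon_0^{9n}/2,\,2\varepsilon_0]$, depending on $v'$, with
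$$G(v')\le e^{-(1-2\varepsilon_0)\Lambda\Delta_-}G(v'-\Delta_-),\qquad G(v')\le e^{(1+2\varepsilon_0)\Lambda\Delta_+}G(v'+\Delta_+).$$

Let $v-1\le v_1\le v_2\le v+1$. Iterate the first inequality downwards from $v_2$, stopping just before $v_1$ is passed. Iterate the second upwards from $v_1$ until $v_2$ is passed. Since $G$ is decreasing, this gives
$$\Big|\log\frac{G(v_1)}{G(v_2)}-\Lambda(v_2-v_1)\Big|\le Cv\varepsilon_0.\tag{8.4}$$

Now apply Lemma 8.1 with $\beta=1/(200n^2)$, so that $\varepsilon^{10n}=\varepsilon_0$. Take $t=r+3\varepsilon/h$ in (8.1) and $t=r-3\varepsilon/h$ in (8.2). For small $\varepsilon$,
$$(1-\varepsilon)e^{3\varepsilon}\ge1+\varepsilon,\qquad(1+\varepsilon)e^{-3\varepsilon}\le1-\varepsilon .$$
Together with (8.4), this shows that each of
$$\mathbb P_v(r+3\varepsilon/h\le R\le3r)\qquad\text{and}\qquad\mathbb P_v(r/2\le\varrho\le r-3\varepsilon/h)$$
is at most
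$$\exp\big(-\varepsilon^{9n+1}\Lambda+Cv\varepsilon^{10n}\big)\le\exp(-v\varepsilon_0)\le\exp(-v^{39/40}).$$
The events $\{R>3r\}$ and $\{\varrho<r/2\}$ are controlled by Lemma 2.2 and Theorem A. Adding the four bounds completes the proof. ∎
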